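\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sz}{\mathbb{S}^2}
\newcommand{\sd}{\mathbb{S}^3}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\ia}{{\rm({\it i\/})}}
\newcommand{\ii}{{\rm({\it ii\/})}}
\newcommand{\iii}{{\rm({\it iii\/})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Neckradius bounds from Bonnet's theorem]{Neckradius Bounds for
  Symmetric Constant Mean Curvature Surfaces from Bonnet's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the neckradius bounds of Gro\ss e-Brauckmann and
  Kusner for rectangular $4$-unduloids and isosceles triunduloids, and of
  their classification of the associated great circle contours.  Lowering both
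  principal curvatures of a fundamental domain by~$2$ produces a second
  surface in~$\R^3$ with three mirror planes.  One of its mirror normals
  determines the neckradii and the contour, and the bounds say that this
  normal has length one.
\end{abstract}

\maketitle

Our subject is the size of the ends of a \emph{$k$-unduloid}, that is, of a
complete, proper, almost (or Alexandrov) embedded surface in~$\R^3$ with
constant mean curvature~$1$, genus zero, and $k$~ends.  Each end approaches a
Delaunay unduloid with some neckradius $\rho\in(0,\frac12]$.
Gro\ss e-Brauckmann and Kusner \cite[Theorems~14 and~20]{gk} bounded the
neckradii for two symmetry types, the rectangular $4$-unduloids and the
isosceles triunduloids.  They also showed that, for either type, the
boundary contours of the associated minimal surfaces in~$\sd$ lie in a family
homeomorphic to an open disk, with two contours for neckradii below the bound
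and one at the bound.  We reprove these statements as Theorems~\ref{threct}
and~\ref{thisos}.

The argument in~\cite{gk} classifies certain spherical quadrilaterals and
assembles pentagons from them.  The shortest later argument we know is that of
Gro\ss e-Brauckmann, Kusner and Sullivan~\cite{gks1}.  It passes to Lawson's
minimal surface in~$\sd$, identifies its ends with spherical helicoids, and
Hopf projects its boundary to three points of~$\sz$.  The triangle
inequalities for these points, with balancing, give the isosceles bounds.
The polygon inequalities for more ends~\cite{gks2} hold trivially for
neckradii $\rho_1,\rho_2,\rho_1,\rho_2$, so by themselves they do not give the
rectangular bound.  Korevaar, Kusner and Ratzkin \cite[Section~4]{kkr} recover
the same points of~$\sz$ from a flat connection, described by a spinning
sphere.

Here both bounds come from classical surface theory in~$\R^3$.  If the mean
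curvature is~$1$, then subtracting~$2$ from both principal curvatures preserves
the Gauss and Codazzi equations, and so defines an isometric \emph{twin}
surface.  Mirror curves remain mirror curves on the twin.  A neck arc of
radius~$\rho$ and angle~$\theta$ becomes an arc of curvature $1/\rho-2$, which
turns through the angle $(1-2\rho)\theta$.  The neckradii therefore prescribe
two coordinates of a unit mirror normal~$v$ of the twin, and the bounds are the
inequality $v_1^2+v_2^2\le1$.  This uses no minimal surface, helicoid, Hopf
fibration, or spherical trigonometry.  The three-sphere enters only in
Section~\ref{secont}, because the contours lie there.  They turn out to be
parametrized by~$v$: the two disks of~\cite{gk} are a lune and a hemisphere,
and the two contours with given neckradii differ in the sign of~$v_3$.

The mirror normals of the twin are the points of~$\sz$ found in \cite{gks1}
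and~\cite{kkr}; what we add is this elementary way to obtain and use them.  The
twin itself is, up to a point reflection, a member of Bonnet's associated
family~\cite{bon}.  In the loop group approach it corresponds to the spectral
value $\lambda=-1$, at which Schmitt~\cite{sch} reads necksize inequalities for
trinoids from the monodromy.  Like the two theorems of~\cite{gk}, our results
are necessary conditions on surfaces.  For existence we refer to \cite{gks1}
and~\cite{gks2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Ends and balancing}

Let $f\colon\Sigma\to\R^3$ be a $k$-unduloid, oriented by its inner unit
normal~$N$, so that the shape operator $S=-dN$ has trace~$2$.  We use three
results of Korevaar, Kusner and Solomon~\cite{kks}, which also underlie
\cite{gk} and~\cite{gks1}.
\begin{itemize}
\item[\ia] In cylindrical coordinates about a suitable axis, each end is a
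  graph whose difference from a Delaunay unduloid tends to zero, together with
  its first two derivatives.
\item[\ii] The neckradii~$\rho_i$ and the outward unit axis directions~$a_i$
  satisfy the balancing formula $\sum_i\rho_i(1-\rho_i)\,a_i=0$.
\item[\iii] If the axes lie in a plane, then it is a mirror plane, and $N$ is
  parallel to it only at fixed points of the reflection.
\end{itemize}
We call the plane in~\iii\ \emph{horizontal}.  For three ends it always
exists~\cite{kks}.  Beyond this, \iii\ serves only to fix one sign in
Section~\ref{secont}.

A $4$-unduloid is \emph{rectangular} if its ends run along the four half-axes
of a horizontal right-angled cross, and the two vertical planes through the
bars of the cross are mirrors.  The two ends on each bar have the same
neckradius, $\rho_1$ or~$\rho_2$.  A triunduloid is \emph{isosceles} if it has
a vertical mirror which preserves one end, the \emph{stem}, and exchanges the
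other two, the \emph{arms}.  We denote their neckradii by $\rho^S$
and~$\rho^A$.  Each arm makes an angle $\alpha\in(0,\pi/2)$ with the direction
opposite to the stem.

\subsection{Bonnet's theorem}

\begin{lemma}\label{letwin}
  On a simply connected domain in~$\Sigma$ there is an isometric
  immersion~$\hat f$ into~$\R^3$ with shape operator $S-2I$, unique up to an
  orientation preserving motion.
\end{lemma}
\begin{proof}
  We have $\det(S-2I)=\det S-2\operatorname{tr}S+4=\det S$, so the Gauss
  equation holds.  The Codazzi equation holds since $I$ is parallel.  Now apply
  Bonnet's fundamental theorem of surface theory.
\end{proof}

We call $\hat f$ the \emph{twin} of~$f$, and mark its data with a hat.  Along a
unit speed curve on~$f$, the tangent~$T$, the conormal $\eta=N\times T$, and
the normal~$N$ satisfy
\begin{equation}\label{glframe}
  T'=\kappa_g\eta+\kappa_nN,\qquad
  \eta'=-\kappa_gT+\tau N,\qquad
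  N'=-\kappa_nT-\tau\eta .
\end{equation}
Here $\kappa_g$ is intrinsic, $\kappa_n=\langle ST,T\rangle$, and
$\tau=\langle ST,\eta\rangle$.  On the twin, therefore, \emph{$\kappa_g$ and
$\tau$ are unchanged, and $\kappa_n$ is replaced by $\kappa_n-2$.}  In
particular, if $\eta$ is constant along a curve, then so is~$\hat\eta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflection symmetry}

\subsection{Fundamental domains}

\begin{lemma}\label{ledom}
  A rectangular or isosceles surface has a fundamental domain~$\Omega$ which
  is a triangle $pE_1E_2$, with a right angle at~$p$ and ends at the omitted
  vertices $E_1,E_2$.  Each side is fixed by a reflection, and at~$E_j$ the
  domain is asymptotic to a sector of angle~$\theta_j$ of an unduloid.  In the
  rectangular case $E_1,E_2$ lie on different bars, and
  $\theta_1=\theta_2=\pi/2$.  In the isosceles case $E_1$ is the stem, $E_2$ is
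  an arm, $\theta_1=\pi/2$, and $\theta_2=\pi$.
\end{lemma}
\begin{proof}
  The ends are embedded and point in different directions, so an isometry
  of~$\Sigma$ covering the identity of~$\R^3$ is trivial.  Hence the
  reflections act on~$\Sigma$ as commuting involutions.  They respect~$N$, and
  so reverse orientation.  By~\ia, $\Sigma$ is conformally a punctured sphere,
  to which the involutions extend.  A puncture is fixed exactly when the mirror
  contains its axis.  Each involution thus has a fixed point and is the
  inversion in a circle.  Since the inversions commute, the circles are
  mutually orthogonal.

  In the rectangular case three circles cut the sphere into eight triangles,
  and the punctures are the four points where the circle of the horizontal
  mirror meets the other two.  In the isosceles case two circles cut the sphere
  into four lunes.  One vertex of these lunes is the stem, and the other is an
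  ordinary point~$p$.  The arms lie on the circle of the horizontal mirror, one
  on either side of the other circle.  Let $\Omega$ be one of the triangles or
  lunes.  By~\ia, an end fixed by two reflections is cut into sectors of
  angle~$\pi/2$, and an end fixed by one into sectors of angle~$\pi$.
\end{proof}

Let $\gamma_1=pE_1$, $\gamma_2=pE_2$ and $\gamma_0=E_2E_1$ be the sides
of~$\Omega$, and let $\rho_j$ be the neckradius of~$E_j$.  The inner conormal
of~$\Omega$ along~$\gamma_j$ is reversed by the reflection fixing~$\gamma_j$.
So it is a constant unit normal~$n_j$ of that mirror.  Replacing $\Omega$ by its
mirror image across~$\gamma_1$ if necessary, we have $N(p)=n_1\times n_2$.  We
use the positive orthonormal basis
\[
  e_1=n_1,\qquad e_2=n_2,\qquad e_3=N(p).
\]

\subsection{The mirrors of the twin}

Take the twin of a simply connected neighborhood of~$\Omega$, placed so that it
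agrees with~$f$ to first order at~$p$.  Its inner conormals~$\hat n_j$ along
the three sides are constant, with $\hat n_1=e_1$ and $\hat n_2=e_2$.  We set
\[
  v=(v_1,v_2,v_3):=-\hat n_0\in\sz .
\]

\begin{lemma}\label{lemain}
  The vector~$v$ satisfies
  \begin{equation}\label{glv}
    v_j=\cos\big((1-2\rho_j)\,\theta_j\big)\qquad\text{for } j=1,2.
  \end{equation}
\end{lemma}
\begin{proof}
  Cut the end~$E_j$ with the plane of a neck of its limit unduloid.  This gives
  an arc in~$\Omega$ from $\gamma_j$ to~$\gamma_0$, which by symmetry meets both
  at right angles.  On the twin, the tangent of this arc therefore starts
  at~$e_j$ and ends at~$v$.

  Now move the neck to infinity.  By~\ia, the length of the arc tends
  to~$\rho_j\theta_j$, while $\kappa_g,\tau\to0$ and $\kappa_n\to1/\rho_j$
  uniformly.  The equations~\eqref{glframe} for the twin thus converge to those
  of a plane curve with curvature $1/\rho_j-2$ and length~$\rho_j\theta_j$.  The
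  tangent of such a curve turns through the angle $(1-2\rho_j)\theta_j$.  Since
  solutions of~\eqref{glframe} depend continuously on the coefficients, and
  $\langle e_j,v\rangle$ is the same for all necks, \eqref{glv} follows.
\end{proof}

The neckradius bounds in Sections~\ref{serect} and~\ref{seisos} use only this
lemma and balancing.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The associated boundary contours}\label{secont}

\subsection{Lawson's surface}

Regard $\R^3$ as the imaginary quaternions and $\sd$ as the unit quaternions.
For $n\in\sz$, conjugation by $\exp(tn)$ is the rotation $\Rot_n(2t)$ about~$n$
through the angle~$2t$.  The great circles $t\mapsto q\exp(tn)$ are said to have
\emph{Hopf field}~$n$, following Karcher~\cite{kar}.  They are the fibres of the
map $q\mapsto qnq^{-1}$ from $\sd$ onto~$\sz$.

Lawson's minimal surface associated to~$\Omega$~\cite{law} is the isometric
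immersion $q\colon\Omega\to\sd$, unique up to left translation, which satisfies
$q'=q\eta$ along every unit speed curve \cite[Theorem~1.1 and
Proposition~1.2]{gks1}.  It is simply the rotation from~$f$ to its twin.
(This is an instance of the description of surfaces in~$\sd$ by two frames of
an associated family~\cite{bob}; see also \cite{kkr} and~\cite{ep} for such
rotation fields.)

\begin{lemma}\label{lelaw}
  Let $R\colon\Omega\to SO(3)$ take $df$ to $d\hat f$ and $N$ to~$\hat N$.
  Write $RX=qXq^{-1}$, with $q\colon\Omega\to\sd$ continuous and $q(p)=1$.  Then
  $q$ is Lawson's surface.
\end{lemma}
\begin{proof}
  Differentiate $RT=\hat T$, $R\eta=\hat\eta$ and $RN=\hat N$,
  using~\eqref{glframe}.  This shows that $R^{-1}R'$ takes $T,\eta,N$ to
  $-2N,0,2T$, and so $R^{-1}R'X=2\eta\times X$.  Since also
  $R^{-1}R'X=2(q^{-1}q')\times X$, we have $q'=q\eta$.
\end{proof}

The positively oriented boundary of~$\Omega$ runs in along~$\gamma_1$, out
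along~$\gamma_2$, and back along~$\gamma_0$, with $\eta$ equal to the inner
conormal.  Since $Rn_0=-v$ on~$\gamma_0$, its image under~$q$ is the
\emph{contour}~$\Gamma_v$ consisting of the two rays
\[
  \exp(te_1),\ t\le0,\qquad\qquad \exp(te_2),\ t\ge0,
\]
and a line with Hopf field~$n_0$ which covers the great circle
\[
  L_v=\{q\in\sd \mid qn_0q^{-1}=-v\}.
\]

The vector~$n_0$ depends only on the symmetry type.  In the isosceles case
$\gamma_0$ and $\gamma_2$ bound a sector of angle~$\pi$, so $n_0=e_2$.  In the
rectangular case $n_0=\pm e_3$.  By~\iii\ the function $\langle N,n_0\rangle$
has no zero on~$\gamma_1$, and by~\ia\ it tends to~$-1$ at the necks.  It is
therefore negative at~$p$, and $n_0=-e_3$.

\subsection{Truncated contours}

Fix a symmetry type, and define $\Gamma_v$ as above for every $v\in\sz$.  The
map $v\mapsto L_v$ is a homeomorphism from~$\sz$ onto the space of great
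circles with Hopf field~$n_0$.  So, up to left translation, the $\Gamma_v$ are
all the contours with Hopf fields $e_1,e_2,n_0$, and we topologize them by~$v$.

As in~\cite{gk}, the neckradii of a contour are defined by truncation.  The
limit neck arc from $\gamma_j$ to~$\gamma_0$ has a constant conormal~$b_j$,
parallel to the axis, about which its tangent turns from $e_j$ to~$-n_0$:
\begin{equation}\label{glb}
  b_j\perp e_j,\qquad -n_0=\Rot_{b_j}(-\theta_j)\,e_j .
\end{equation}
Explicitly, $(b_1,b_2)=(e_2,-e_1)$ in the rectangular case.  In the isosceles
case $b_1=e_3$, and the choice of the unit vector $b_2\perp e_2$ will not
matter.  We say that $\Gamma_v$ \emph{has neckradii}
$\rho_1,\rho_2\in(0,\frac12]$ if, for $j=1,2$, a great circle arc with Hopf
field~$b_j$ and length~$\rho_j\theta_j$ leads from the $j$th ray to~$L_v$.
These two arcs truncate~$\Gamma_v$ to a right-angled pentagon.  They give the
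pentagons of~\cite{gk}, where the Hopf basis $(A,B,C)$ is our $(e_2,e_3,e_1)$ in
the rectangular case and our $(e_3,-e_2,e_1)$ in the isosceles case.  Let $\G$
be the family of all contours which have neckradii.

\begin{lemma}\label{letrunc}
  The contour $\Gamma_v$ has neckradii $\rho_1,\rho_2$ if and only if
  \eqref{glv} holds.
\end{lemma}
\begin{proof}
  The arc starting at $\exp(te_j)$ ends at $\exp(te_j)\exp(\rho_j\theta_jb_j)$.
  By~\eqref{glb}, this point lies on~$L_v$ exactly when
  \begin{equation}\label{gllong}
    v=\Rot_{e_j}(2t)\,\Rot_{b_j}\big((2\rho_j-1)\theta_j\big)\,e_j .
  \end{equation}
  As $t$ runs along the ray, the right hand side runs through all unit vectors
  at angle $(1-2\rho_j)\theta_j$ from~$e_j$.
\end{proof}

The map $\rho\mapsto\cos((1-2\rho)\theta_j)$ is a homeomorphism from
$(0,\frac12]$ onto $(\cos\theta_j,1]$.  So Lemmas~\ref{lemain}
and~\ref{letrunc} give the following.

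\begin{corollary}\label{cofam}
  We have $\G=\{\Gamma_v \mid v_1>\cos\theta_1,\ v_2>\cos\theta_2\}$.  The
  contour of a surface lies in~$\G$ and has the same neckradii as the surface.
  Given neckradii, define $v_1,v_2$ by~\eqref{glv}.  Then $\G$ contains two, one,
  or no contours with these neckradii, according as $1-v_1^2-v_2^2$ is positive,
  zero, or negative.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rectangular surfaces}\label{serect}

\begin{theorem}\label{threct}
  Every rectangular $4$-unduloid satisfies
  \begin{equation}\label{glrect}
    \rho_1+\rho_2\le\tfrac12 .
  \end{equation}
  The minimal surface associated to its fundamental domain is bounded by a
  contour in the family~$\G$, which is homeomorphic to an open disk.  Positive
  neckradii satisfying~\eqref{glrect} belong to exactly two contours of~$\G$ if
  the inequality is strict, and to exactly one if it is an equality.
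\end{theorem}
\begin{proof}
  Here \eqref{glv} reads $v_j=\sin\pi\rho_j$, so that
  \[
    1-v_1^2-v_2^2=\cos\pi(\rho_1+\rho_2)\,\cos\pi(\rho_1-\rho_2).
  \]
  For $\rho_1,\rho_2\in(0,\frac12]$ this has the sign of
  $\frac12-\rho_1-\rho_2$.  For a surface it equals $v_3^2\ge0$ by
  Lemma~\ref{lemain}, which proves~\eqref{glrect}.  The rest is
  Corollary~\ref{cofam}, by which $\G$ is the open lune $\{v_1>0,\ v_2>0\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isosceles triunduloids}\label{seisos}

\subsection{Balancing and the neckradius bounds}

Now $\rho_1=\rho^S$ and $\rho_2=\rho^A$.  With $w(x):=x(1-x)$, the balancing
formula~\ii\ becomes
\begin{equation}\label{glbal}
  w(\rho^S)=2\cos\alpha\;w(\rho^A).
\end{equation}
As in~\cite{gk}, the pairs of neckradii considered for a given angle~$\alpha$
are the \emph{balanced} pairs, those satisfying~\eqref{glbal}.

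\begin{theorem}\label{thisos}
  Every isosceles triunduloid of angle $\alpha\in(0,\pi/2)$ satisfies
  \begin{equation}\label{glisos}
    \rho^A\le\frac{1-\cos\alpha}{2-\cos\alpha},\qquad
    \rho^S\le\min\Big\{\frac{\cos\alpha}{2-\cos\alpha},\;
                       1-\frac{\cos\alpha}{2-\cos\alpha}\Big\}.
  \end{equation}
  The minimal surface associated to its fundamental domain is bounded by a
  contour in the family~$\G$, which is homeomorphic to an open disk.  Each
  contour of~$\G$ is balanced for exactly one $\alpha\in(0,\pi/2)$, and
  $\rho^S\to0$ at~$\partial\G$.  For a balanced pair satisfying~\eqref{glisos},
  either both inequalities are strict and the pair belongs to exactly two
  contours of~$\G$, or both are equalities and it belongs to exactly one.
\end{theorem}
\begin{proof}
  Here \eqref{glv} reads $v_1=\sin\pi\rho^S$ and $v_2=-\cos2\pi\rho^A$, so that
  \[
    1-v_1^2-v_2^2=\sin^2 2\pi\rho^A-\sin^2\pi\rho^S .
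  \]
  Let $m\in(0,\frac12)$ be the bound for~$\rho^A$ in~\eqref{glisos}.  The bound
  for~$\rho^S$ is then $\mu:=\min\{1-2m,2m\}$.  We claim that for a balanced pair
  the four numbers
  \[
    1-v_1^2-v_2^2,\qquad w(2\rho^A)-w(\rho^S),\qquad m-\rho^A,\qquad \mu-\rho^S
  \]
  have the same sign.  The first two do, even without balancing, because on
  $[0,1]$ both $\sin^2\pi x$ and $w(x)$ are strictly decreasing functions of
  $|x-\frac12|$.  The second and third do by~\eqref{glbal} and the identity
  \[
    w(2x)-2\cos\alpha\;w(x)=2x\,(2-\cos\alpha)(m-x).
  \]
  At $x=m$ this identity gives $w(\mu)=w(2m)=2\cos\alpha\;w(m)$.  Hence
  $w(\mu)-w(\rho^S)=2\cos\alpha\,\big(w(m)-w(\rho^A)\big)$, and since $w$
  increases strictly on $[0,\frac12]$, the last two signs agree as well.

  For a surface the first number is $v_3^2\ge0$ by Lemma~\ref{lemain}, which
  proves~\eqref{glisos}.  Corollary~\ref{cofam} gives the number of contours,
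  and identifies $\G$ with the open hemisphere $\{v_1>0\}$.  At its boundary
  $\rho^S=\frac1\pi\arcsin v_1$ tends to zero.  Finally, every contour of~$\G$
  has $0<w(\rho^S)\le w(2\rho^A)<2w(\rho^A)$, so \eqref{glbal} holds for a unique
  $\alpha\in(0,\pi/2)$.
\end{proof}

Adding the bounds gives the estimate $2\rho^A+\rho^S\le\min\{1,4m\}$
of~\cite{gk} for the sum of the three neckradii.

\subsection{The geometry of the hemisphere}

Other features of the isosceles family described in~\cite{gk} can be read
from~$v$.  The contours with maximal neckradii form the half great circle
$v_3=0$.  Its midpoint $v=e_1$ is the only contour with a cylindrical stem; it
has $\rho^A=\frac14$ and $\cos\alpha=\frac23$.  Away from this point,
\eqref{gllong} shows that the position~$t$ at which the stem is truncated is,
up to a constant, half the longitude of~$v$ about~$e_1$.  A loop around~$e_1$
therefore changes~$t$ by~$\pi$, the length of an unduloid meridian from one
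neck to the next.  This is the gain or loss of a bubble observed in~\cite{gk}.

The vertical mirror is not needed for the proof of Lemma~\ref{lemain}.  The
upper half of an arbitrary triunduloid is a triangle with three ends of
angle~$\pi$, and the three inner conormals of its twin make the angles
$2\pi\rho_1$, $2\pi\rho_2$, $2\pi\rho_3$ with one another.  Thus the spherical
triangle inequalities of~\cite{gks1} follow in the same way.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{GKS2}

\bibitem[Bob]{bob} A.~I. Bobenko,
  \emph{Constant mean curvature surfaces and integrable equations},
  Russian Math. Surveys \textbf{46}:4 (1991), 1--45.

\bibitem[Bon]{bon} O. Bonnet,
  \emph{M\'emoire sur la th\'eorie des surfaces applicables sur une surface
  donn\'ee}, J. \'Ecole Polytech. \textbf{42} (1867).

\bibitem[EP]{ep} J.~M. Espinar, J. P\'erez,
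  \emph{Frobenius conjugation and Jacobi functions for minimal immersions in
  $\sd$ and CMC~$1$ immersions in $\R^3$}, arXiv:2610.04484.

\bibitem[GK]{gk} K. Gro\ss e-Brauckmann, R.~B. Kusner,
  \emph{Moduli spaces of embedded constant mean curvature surfaces with few
  ends and special symmetry}, arXiv:dg-ga/9610004.

\bibitem[GKS1]{gks1} K. Gro\ss e-Brauckmann, R.~B. Kusner, J.~M. Sullivan,
  \emph{Triunduloids: embedded constant mean curvature surfaces with three ends
  and genus zero}, J. Reine Angew. Math. \textbf{564} (2003), 35--61.

\bibitem[GKS2]{gks2} K. Gro\ss e-Brauckmann, R.~B. Kusner, J.~M. Sullivan,
  \emph{Coplanar constant mean curvature surfaces},
  Comm. Anal. Geom. \textbf{15} (2007), 985--1023.

\bibitem[Kar]{kar} H. Karcher,
  \emph{The triply periodic minimal surfaces of Alan Schoen and their constant
  mean curvature companions}, Manuscripta Math. \textbf{64} (1989), 291--357.

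\bibitem[KKR]{kkr} N. Korevaar, R. Kusner, J. Ratzkin,
  \emph{On the nondegeneracy of constant mean curvature surfaces},
  Geom. Funct. Anal. \textbf{16} (2006), 891--923.

\bibitem[KKS]{kks} N. Korevaar, R. Kusner, B. Solomon,
  \emph{The structure of complete embedded surfaces with constant mean
  curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.

\bibitem[Law]{law} H.~B. Lawson,
  \emph{Complete minimal surfaces in $S^3$},
  Ann. of Math. \textbf{92} (1970), 335--374.

\bibitem[Sch]{sch} N. Schmitt,
  \emph{Constant mean curvature trinoids}, arXiv:math/0403036.

\end{thebibliography}

\end{document}
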